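\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\HH{\mathcal{H}}
\newcommand\PP{\mathcal{P}}
\newcommand\QQ{\mathcal{Q}}
\newcommand\FF{\mathcal{F}}
\newcommand\BB{\mathcal{B}}
\newcommand\II{\mathcal{I}}
\newcommand\Sing{\mathfrak{S}}
\newcommand\one{\mathbf{1}}

\begin{document}

\title[Bounded intervals containing many prime tuples]{Sieves with several centres, and bounded intervals containing many prime tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an admissible $k$-tuple $\HH$, let $\varrho_\HH(y)$ be the largest size of a set $A\subset[1,y]$ such that $A+\HH$ is admissible. On the prime tuples conjecture, this is the largest number of prime translates of $\HH$ that occurs infinitely often in an interval of length $y$, while the interval $[1,y]$ contains about $\Sing(\HH)y/\log^k y$ of them. For $k=1$, Hensley and Richards showed that the first quantity exceeds the second by a term of lower order.

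We show that for large $k$ the two quantities can differ in their leading terms, by an exponentially large factor. Unconditionally, for every large $k$ there is an admissible $k$-tuple $\HH$ with $\varrho_\HH(y)\ge e^{ck}\Sing(\HH)y/\log^k y$ for arbitrarily large $y$, where $c>0$ is absolute. Thus the prime tuples conjecture implies that the second Hardy--Littlewood conjecture, stated for prime tuples, is false even up to an arbitrary absolute constant factor. The case $k=1$ remains open.
\end{abstract}

\maketitle

\section{Introduction}

Write $p_n$ for the $n^{\rm th}$ prime and $H_m:=\liminf_{n\to\infty}(p_{n+m}-p_n)$. Zhang \cite{zhang} proved that $H_1$ is finite, and Maynard \cite{maynard} and Tao proved that every $H_m$ is finite. The bounds were sharpened by Polymath \cite{polymath} and again very recently; see \cite{stadlmann,lewulis} and the introduction of \cite{lima}. We are concerned here with the conjectural size of such quantities.

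A finite set of integers is \emph{admissible} if it misses a residue class modulo every prime. The prime tuples conjecture \cite{hardy} implies that $H_m$ is the least diameter of an admissible set of size $m+1$. Equivalently, the largest number of primes that occurs infinitely often in an interval of length $y$ is the size $\varrho(y)$ of the largest admissible subset of $[1,y]$. Hardy and Littlewood expected that no such interval is richer in primes than $[1,y]$. This second conjecture is incompatible with the first:

\begin{theorem}[Hensley--Richards \cite{hensley}]
One has $\varrho(y)\ge\pi(y)+(\log 2-o(1))y/\log^2y$ as $y\to\infty$.
\end{theorem}

A construction of Schinzel \cite{schinzel}, analysed by Konyagin \cite{konyagin}, enlarges the secondary term. In the other direction $\varrho(y)\le(2+o(1))\pi(y)$, by \cite{mv}. The constructions in \cite{hensley,schinzel,konyagin,polymath} are all consistent with an asymptotic form of the second conjecture, namely $\varrho(y)\sim\pi(y)$, which would give $H_m\sim p_m$ on the prime tuples conjecture. Granville \cite{granville} showed that Siegel zeros would contradict this asymptotic, but a proof that they do not exist has been announced \cite{openai}.

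The same question arises for any fixed constellation of primes. Let $\HH$ be an admissible $k$-tuple, let $\nu_\HH(p)$ be the number of classes it occupies modulo $p$, and put
$$\Sing(\HH):=\prod_p\Bigl(1-\frac{\nu_\HH(p)}p\Bigr)\Bigl(1-\frac1p\Bigr)^{-k}.$$
Let $n_1<n_2<\dots$ be the positive integers $n$ for which $n+\HH$ consists of primes, let $\pi_\HH(y)$ count those up to $y$, and set
\begin{align*}
H_m(\HH)&:=\liminf_{j\to\infty}(n_{j+m}-n_j),\\
\varrho_\HH(y)&:=\max\{|A|: A\subset[1,y]\cap\Z,\ A+\HH\text{ is admissible}\}.
\end{align*}
By the \emph{prime tuples conjecture} we mean the assertion that $\pi_\HH(y)\sim\Sing(\HH)y/\log^ky$ for every admissible $\HH$. The asymptotic form of the second conjecture now predicts that $\varrho_\HH(y)\le(1+o(1))\Sing(\HH)y/\log^ky$. We disprove this.

\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that for every sufficiently large $k$ there is an admissible $k$-tuple $\HH$ with the following properties. Unconditionally:
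\begin{itemize}
\item[(i)] There are arbitrarily large $y$ for which
\begin{equation}\label{main-eq}
\varrho_\HH(y)\ge e^{ck}\,\Sing(\HH)\frac{y}{\log^ky}.
\end{equation}
\item[(ii)] For each such $y$ there are arbitrarily large primes $Q$, and integers $a$, such that $a+Q(n+\HH)$ consists of primes for at least $e^{ck}\Sing(\HH)y/\log^ky$ values of $n\in[1,y]$.
\end{itemize}
If the prime tuples conjecture holds, then also:
\begin{itemize}
\item[(iii)] $\displaystyle\limsup_{y\to\infty}\,\limsup_{x\to\infty}\frac{\pi_\HH(x+y)-\pi_\HH(x)}{\pi_\HH(y)}\ge e^{ck}$.
\item[(iv)] $\displaystyle\liminf_{m\to\infty}\frac{H_m(\HH)}{n_m}\le e^{-ck}$.
\end{itemize}
\end{theorem}

The tuple $\HH$ does not depend on $y$. In fact we construct, for each large $k$, a finite list of admissible $k$-tuples such that for \emph{every} large $y$ one of them satisfies \eqref{main-eq}. For comparison, Selberg's sieve \cite[Chapter 5]{halberstam} shows that $e^{ck}$ cannot be replaced by a constant larger than $2^kk!$.

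The theorem falls short of the questions about single primes that motivate it. It gives no new bound on $H_m$, it does not decide whether $\varrho(y)\sim\pi(y)$, and it says nothing about twin primes. The constant $c$ is extremely small, and the proof does not tell us which tuple on the list succeeds.

The proof rests on two ideas. To build $A$, we must remove for each prime $p$ those $n$ for which $p$ divides an element of $n+s_p+\HH$, where the shift $s_p$ is at our disposal. The sieve of Eratosthenes takes $s_p=0$ throughout. Suppose instead that $\HH$ is a long arithmetic progression with every $\ell^{\rm th}$ term deleted. By using $\ell$ different shifts we can arrange that every term of the full progression serves as a centre of the sieve, but is spared by a proportion $1/\ell$ of the primes. If each set of spared primes is symmetric under $p\mapsto y/p$, then products of two spared primes survive along with the primes. When the centres behave independently, this gains a factor close to $e^\gamma$ for every $\ell$ terms.

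The independence needed here is a statement about the large prime factors of many nearby integers, of the kind conjectured by Erd\H{o}s and Pomerance \cite{erdos}. The second idea is to deduce it from the assumption that the theorem is false. That assumption gives nearly sharp upper bounds for a large family of correlations, and these upper bounds force the lower bound that we need.

The device of moving some primes away from the class $0$, so that certain composite numbers survive, goes back to Schinzel \cite{schinzel}. The second step uses three standard tools: the hypergraph encoding of arithmetic progressions \cite{frankl}, the observation that Chernoff's bound needs only upper bounds on correlations \cite{panconesi}, and the weak regularity lemma \cite{frieze}. We prove the versions that we use.

\subsection{Organization of the paper}

Section \ref{inputs} lists the facts about primes that we need. In Section \ref{outline} we state the key propositions and deduce Theorem \ref{main} from them. Section \ref{symmetric} treats sieves with one centre, and Section \ref{independence} carries out the passage from upper bounds to independence. These are combined in Section \ref{periodic} to produce one successful tuple. Section \ref{large} passes to all large $k$, and Section \ref{remarks} contains some remarks.

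\subsection{Notation}

The letter $p$ denotes a prime, $\gamma$ is Euler's constant, and $[R]:=\{1,\dots,R\}$. We identify a tuple with the set of its entries. The parameter $y$ is a large integer, and $\log_yn:=\log n/\log y$. An object is \emph{fixed} if it does not depend on $y$. Implied constants in $O(\cdot)$ are absolute, while $o(1)$ tends to zero as $y\to\infty$ at a rate that may depend on fixed objects.

We write $\E_n$ for the average over $n\in[y]$, and $d(Z):=\E_n\one_Z(n)$ for $Z\subset\Z$. If $v$ is bounded then $d(Z-v)=d(Z)+o(1)$, uniformly in $Z$. For a finite set $\QQ$ of primes, put
$$\tau(\QQ):=e^\gamma\prod_{p\in\QQ}\Bigl(1-\frac1p\Bigr).$$

\section{Estimates on the primes}\label{inputs}

Part (i) of Theorem \ref{main} needs only the prime number theorem and Mertens' estimates
\begin{equation}\label{mertens}
\prod_{p\le z}\Bigl(1-\frac1p\Bigr)\sim\frac{e^{-\gamma}}{\log z},\qquad \sum_{p\le z}\frac{\log p}{p-1}\sim\log z\qquad(z\to\infty).
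\end{equation}
For fixed $0<a<b$ and fixed continuous $f$, partial summation gives
\begin{equation}\label{mertens2}
\sum_{y^a<p\le y^b}\frac{f(\log_yp)}p=\int_a^bf(t)\,\frac{dt}t+o(1).
\end{equation}
For part (ii) we also use the following case of the work of Green, Tao and Ziegler.

\begin{theorem}[\cite{gt,gt2,gtz}]\label{gtz}
Let $\mathcal B$ be a finite admissible set. Then there are arbitrarily large primes $Q$ for which some integer $a$ makes $a+Qb$ prime for all $b\in\mathcal B$.
\end{theorem}

Indeed, the linear forms $Q$ and $a+Qb$ in the variables $(a,Q)$ are pairwise non-proportional and are all positive on an open cone. There is no obstruction modulo any prime $p$, since one may take $Q\equiv1$ and $-a$ in a class missed by $\mathcal B$.

\section{Outline of the key ingredients}\label{outline}

Let $\eta>0$ be a sufficiently small absolute constant, and define
$$\kappa:=\eta^{1/2},\qquad\eps:=\eta^{1/4},\qquad\alpha:=e^\gamma\eta,\qquad\PP:=\{p:y^\eta<p\le y^{1-\kappa}\}.$$
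Only primes in $\PP$ will be treated in a structured way.

\begin{definition}[Partial sieve]
A \emph{partial sieve} for a tuple $\HH$ consists of a set $\QQ\subset\PP$ with $\tau(\QQ)\le1$ and an integer $s_p$ for each $p\in\QQ$. Its \emph{sifted set} is
$$Z:=\{n\in\Z: p\nmid n+s_p+h\text{ for all }p\in\QQ,\ h\in\HH\},$$
and its \emph{gain} is $d(Z)/\tau(\QQ)^{|\HH|}$.
\end{definition}

By \eqref{mertens}, every $\QQ\subset\PP$ has $\tau(\QQ)\ge\alpha/2$ when $y$ is large. The term ``gain'' is justified by the following lemma.

\begin{lemma}[Completing a partial sieve]\label{complete}
Let $\HH$ be a fixed admissible $k$-tuple having a partial sieve of gain $\Gamma$. Then
$$\varrho_\HH(y)\ge(1-o(1))\,\Gamma\,\Sing(\HH)\frac y{\log^ky}.$$
\end{lemma}

\begin{proof}
Start with $Z\cap[y]$ and go through the primes $p\le y$ outside $\QQ$ one at a time. For a uniformly random $s_p$ modulo $p$, a given $n$ satisfies $p\nmid\prod_{h\in\HH}(n+s_p+h)$ with probability $1-\nu_\HH(p)/p$. So some $s_p$ retains at least this proportion of the current set. We end with a set $A\subset[y]$ such that $A+\HH$ misses $-s_p$ modulo $p$ for every $p\le y$, and
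$$|A|\ge y\,d(Z)\prod_{p\le y,\ p\notin\QQ}\Bigl(1-\frac{\nu_\HH(p)}p\Bigr).$$
The corresponding product over all $p\le y$ is $(1+o(1))\Sing(\HH)(e^\gamma\log y)^{-k}$, and the product over $p\in\QQ$ is $(1+o(1))(e^{-\gamma}\tau(\QQ))^k$. Hence the right-hand side equals $(1+o(1))\Gamma\Sing(\HH)y/\log^ky$.

This quantity is $o(y)$, because $\Gamma\le(2/\alpha)^k$. After discarding surplus elements we may therefore assume that $|A+\HH|\le y$. Then $A+\HH$ also misses a class modulo every $p>y$.
\end{proof}

The main step is to exceed the Hardy--Littlewood count by a fixed factor.

\begin{theorem}[A gain of two]\label{two}
There is a fixed finite family $\FF$ of admissible tuples such that, for every sufficiently large $y$, some $\HH\in\FF$ has a partial sieve of gain greater than $2$.
\end{theorem}

This is proved in Sections \ref{symmetric}--\ref{periodic}. In Section \ref{large} we deduce:

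\begin{proposition}[An exponential gain]\label{amplify}
There is an absolute constant $c>0$ such that for every sufficiently large fixed $k$ there is a fixed finite family $\FF_k$ of admissible $k$-tuples with the following property. For every sufficiently large $y$, some $\HH\in\FF_k$ has a partial sieve of gain at least $2e^{ck}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{amplify} and Lemma \ref{complete}, for every large $y$ some $\HH\in\FF_k$ satisfies \eqref{main-eq}. As $\FF_k$ is finite, one tuple does so for infinitely many $y$. This proves (i).

For such a $y$, let $A$ attain $\varrho_\HH(y)$. Theorem \ref{gtz} applied to $A+\HH$ gives (ii). On the prime tuples conjecture, $x+A+\HH$ consists of primes for infinitely many $x$. Together with the asymptotic for $\pi_\HH(y)$, this gives (iii).

Finally take $m:=\lceil e^{ck}\Sing(\HH)y/\log^ky\rceil-1$. Then $|A|\ge m+1$, so $H_m(\HH)\le y$. On the other hand $n_m\sim m\log^km/\Sing(\HH)\sim e^{ck}y$, and (iv) follows.
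\end{proof}

\section{Sieves that spare a symmetric set of primes}\label{symmetric}

Give the interval $(\eta,1/2]$ the measure $d\mu:=dt/(t(1-t))$. Its total mass is
$$L:=\log\frac{1-\eta}\eta.$$
We introduce the fixed parameters
$$\ell:=\lceil10L^2\rceil,\quad T:=\lceil3L\ell\rceil,\quad N:=\ell(T+1),\quad J:=\lceil L^4\rceil,\quad\sigma:=\frac L{\ell J}.$$
Since $N=O(L^5)$ and $J\sigma^2=O(L^{-6})$, we have
\begin{equation}\label{small}
NJ(\sigma^2+\eps)=O(L^{-1}+L^9\eta^{1/4}),
\end{equation}
which can be made as small as we please by the choice of $\eta$.

Divide $(\eta,1/2]$ into $\ell J$ intervals of the form $(a,b]$, each of measure $\sigma$. Let $\II$ be the set of these intervals, and split it into classes $\II_0,\dots,\II_{\ell-1}$ of $J$ intervals each. For $I\in\II$ put
$$S_I:=\{p\in\PP:\min(\log_yp,\,1-\log_yp)\in I\}.$$
These sets partition $\PP$. We also allow the index $I=\emptyset$, with $S_\emptyset:=\emptyset$. For $I\in\II\cup\{\emptyset\}$ define
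$$G_I:=\{n\in\Z: p\nmid n\text{ for all }p\in\PP\setminus S_I\},\qquad\tau_I:=\tau(\PP\setminus S_I).$$

\begin{lemma}[Sparing $S_I$ costs almost nothing]\label{density}
For large $y$ and all $I\in\II\cup\{\emptyset\}$, we have
\begin{align}
\tau_I&=\alpha\bigl(1+\mu(I)+O(\sigma^2+\eps)\bigr),\label{tau}\\
d(G_I)&\ge\tau_I-O\bigl(\alpha(\sigma^2+\eps)\bigr).\label{dens}
\end{align}
Moreover $\tau_\emptyset=\alpha(1+O(\kappa))$, and every $\tau_I$ is at most $1$.
\end{lemma}

\begin{proof}
By \eqref{mertens} we have $\tau_\emptyset=\alpha/(1-\kappa)+o(1)$. For $I\in\II$, \eqref{mertens2} gives
$$\sum_{p\in S_I}\frac1p=\int_I\frac{dt}t+\int_{I\cap[\kappa,1/2]}\frac{dt}{1-t}+o(1)=\sigma+O(\kappa).$$
Thus $\tau_I=\alpha e^{\sigma+O(\kappa)}$, which proves the claims about $\tau_I$. It remains to show that
\begin{equation}\label{lower}
d(G_I)\ge\alpha\bigl(1+\mu(I)-O(\eps)\bigr).
\end{equation}

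Put $\xi:=\eta^{3/4}$, so that $\xi\le\kappa/2$. Call a positive integer \emph{smooth} if it has no prime factor exceeding $y^\eta$. By \eqref{mertens}, the sum of $1/s$ over smooth $s$ is $(1+o(1))\alpha\log y$. The mean of $\log s$ with respect to these weights is $\sum_{p\le y^\eta}(\log p)/(p-1)=(\eta+o(1))\log y$. Markov's inequality and $\eta/\xi=\eps$ now give
\begin{equation}\label{smooth}
\sum_{s\le y^{\xi/2},\ s\text{ smooth}}\frac1s\ge(1-3\eps)\alpha\log y.
\end{equation}
Below, $s$ runs over the range in \eqref{smooth}. By the prime number theorem, uniformly for $1\le r\le y^{2/3}$,
\begin{equation}\label{pnt}
|\{p:y^{1-\xi/2}<rp\le y\}|=(1+o(1))\frac y{r\log(y/r)}.
\end{equation}

First consider the integers $n=sp\in(y^{1-\xi/2},y]$. Here $p>y^{1-\xi}$, so $p\notin\PP$ and $n\in G_\emptyset$. Distinct pairs $(s,p)$ give distinct $n$. By \eqref{smooth} and \eqref{pnt},
\begin{equation}\label{empty}
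d(G_\emptyset)\ge(1-4\eps)\alpha.
\end{equation}

Next let $I=(a,b]\in\II$, and put $I':=\{t\in I:t+\xi\le\max(b,\kappa)\}$. The set $I\setminus I'$ has length at most $\xi$ and lies in $[\kappa/2,1/2]$, so $\mu(I')\ge\sigma-4\xi/\kappa=\sigma-4\eps$. Consider the integers
$$n=sp_1p_2\in(y^{1-\xi/2},y],\qquad t_1:=\log_yp_1\in I'.$$
Then $p_1\in S_I$, and
$$t_1\le1-\log_yp_2<t_1+\xi\le\max(b,\kappa)\le\tfrac12.$$
If $1-\log_yp_2<\kappa$, then $p_2\notin\PP$. Otherwise $1-\log_yp_2\in I$, and $p_2\in S_I$. In both cases $n\in G_I\setminus G_\emptyset$. Since $y^\eta<p_1<p_2$, distinct triples give distinct $n$. Using \eqref{smooth}, \eqref{pnt} and \eqref{mertens2}, we obtain
$$d(G_I\setminus G_\emptyset)\ge(1-4\eps)\alpha\sum_{\log_yp_1\in I'}\frac1{p_1(1-\log_yp_1)}\ge\alpha(\sigma-O(\eps)).$$
Adding \eqref{empty} proves \eqref{lower}.
\end{proof}

For an integer $i$, let $F_i$ be the union of the sets $G_I$ with $I\in\II_{i\bmod\ell}$. If $n\in F_i$, then every prime of $\PP$ dividing $n$ lies in some $S_I$ with $I\in\II_{i\bmod\ell}$. Since $G_I\cap G_{I'}=G_\emptyset$ for distinct $I,I'\in\II$, we have
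\begin{equation}\label{linear}
\one_{F_i}=\sum_{I\in\II_{i\bmod\ell}}\one_{G_I}-(J-1)\one_{G_\emptyset}.
\end{equation}
In view of Lemma \ref{density}, the density to be expected of $F_i$ is about
$$\beta:=\alpha(1+J\sigma)=\alpha(1+L/\ell).$$

\section{From upper bounds to independence}\label{independence}

\subsection{The family of tuples}

Put $\delta:=\beta^N/(8N)$, and fix an integer $R\ge N$ so large that
\begin{equation}\label{R}
2^{N/\delta^2}\sqrt{N/R}\le\alpha\eps.
\end{equation}
Let $D$ be the product of the primes up to $R^N$, and put $w_l:=D(NR)^l$ for $l\in[N]$. For $x\in[R]^N$ and $0\le i\le N$, define
$$u(x):=\sum_{l=1}^Nw_lx_l,\qquad\psi_i(x):=\sum_{l=1}^N(i-l)w_lx_l.$$
Thus $\psi_i(x)=\psi_0(x)+iu(x)$. For $i\in[N]$ the function $\psi_i$ does not depend on $x_i$, so we may view it as a function on
$$X_i:=[R]^{[N]\setminus\{i\}}.$$
It is injective there. Indeed, suppose that $\psi_i(x)=\psi_i(x')$ and let $l\ne i$ be the least index with $x_l\ne x'_l$. Then $NR$ divides $(i-l)(x_l-x'_l)$, which is non-zero and smaller than $NR$ in absolute value.

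Define the periodic pattern
$$\HH_0:=\{h\in[\ell T]:\ell\nmid h\},\qquad|\HH_0|=(\ell-1)T.$$
Let $\FF$ consist of
\begin{itemize}
\item the non-empty subsets of $\psi_i(X_i)$, for $i\in[N]$, and
\item the dilates $u(x)\cdot\HH_0$, for $x\in[R]^N$.
\end{itemize}
Each of these sets consists of at most $R^N$ multiples of $D$, and so is admissible. The family $\FF$ is finite and does not depend on $y$. The rest of this section proves the following.

\begin{proposition}[Independence]\label{indep}
Let $y$ be sufficiently large, and suppose that every partial sieve for every tuple in $\FF$ has gain at most $2$. Then there is $x\in[R]^N$ such that, with $u=u(x)$,
\begin{equation}\label{indep-eq}
d\bigl(\{n:n+iu\in F_i\text{ for all }i\in[N]\}\bigr)\ge\beta^N/4.
\end{equation}
\end{proposition}

We use the hypothesis only for the partial sieves with $\QQ=\PP\setminus S_I$ and all $s_p=0$. For these it says that
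\begin{equation}\label{hyp}
\E_n\prod_{h\in\HH}\one_{G_I}(n+h)\le2\tau_I^{|\HH|}\qquad(\HH\in\FF,\ I\in\II\cup\{\emptyset\}).
\end{equation}

\subsection{No excess on cylinder intersections}

Fix $i\in[N]$. A \emph{cylinder intersection} in $X_i$ is a set $C=\bigcap_{l\ne i}C_l$, where membership of $C_l\subset X_i$ does not depend on the coordinate $x_l$. These sets include $\emptyset$ and $X_i$, and they are closed under intersection. There are at most $2^{(N-1)R^{N-2}}$ of them. Write $M:=|X_i|=R^{N-1}$, and define
$$U_{i,I}(n):=\max_C\frac1M\sum_{x\in C}\bigl(\one_{G_I}(n+\psi_i(x))-\tau_I\bigr)\ge0,$$
the maximum being over cylinder intersections in $X_i$.

\begin{lemma}\label{chernoff}
If \eqref{hyp} holds, then $\E_nU_{i,I}(n)\le\sqrt{N/R}$ for all $i\in[N]$ and $I\in\II\cup\{\emptyset\}$.
\end{lemma}

\begin{proof}
Let $\theta>0$ and $C\subset X_i$. We have
$$\exp\Bigl(\theta\sum_{x\in C}\one_{G_I}(n+\psi_i(x))\Bigr)=\prod_{x\in C}\bigl(1+(e^\theta-1)\one_{G_I}(n+\psi_i(x))\bigr).$$
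Expand the product. The coefficients are non-negative, and since $\psi_i$ is injective, \eqref{hyp} applies to each non-constant term. The average over $n$ is therefore at most
$$2\bigl(1+(e^\theta-1)\tau_I\bigr)^{|C|}\le2\exp(\theta\tau_I|C|+\theta^2M/8),$$
where we used Hoeffding's lemma for a Bernoulli variable of mean $\tau_I\in[0,1]$. Bounding a maximum by a sum, we get
$$\E_ne^{\theta MU_{i,I}(n)}\le2^{1+(N-1)R^{N-2}}e^{\theta^2M/8}\le\exp(NM/R+\theta^2M/8).$$
By Jensen's inequality, $\E_nU_{i,I}(n)\le N/(R\theta)+\theta/8$. Now take $\theta=\sqrt{8N/R}$.
\end{proof}

\subsection{Weak regularity}

For a partition $\BB$ of $X_i$, let $\E(f|\BB)$ be the function obtained by averaging $f$ over each cell.

\begin{lemma}[Weak regularity]\label{regular}
For any $f:X_i\to[0,1]$ there is a partition $\BB$ of $X_i$ into at most $2^{N/\delta^2}$ cylinder intersections such that
\begin{equation}\label{cut}
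\bigl|\E_{x\in X_i}\bigl(f-\E(f|\BB)\bigr)(x)\one_C(x)\bigr|\le\delta
\end{equation}
for every cylinder intersection $C$.
\end{lemma}

\begin{proof}
Begin with the trivial partition. If \eqref{cut} fails for $C=\bigcap_lC_l$, refine $\BB$ by the $N-1$ sets $C_l$ to obtain $\BB'$. The cells of $\BB'$ are still cylinder intersections, and their number has grown by a factor of at most $2^{N-1}$. Since $C$ is a union of cells of $\BB'$, the Cauchy--Schwarz inequality shows that $\E(f|\BB')-\E(f|\BB)$ has mean square exceeding $\delta^2$. By Pythagoras' theorem, the mean square of $\E(f|\BB')$ exceeds that of $\E(f|\BB)$ by the same amount. These mean squares lie in $[0,1]$, so the process stops after at most $\delta^{-2}$ steps.
\end{proof}

\subsection{Proof of Proposition \ref{indep}}

For $n\in[y]$ and $i\in[N]$, put
$$f_{i,n}(x):=\one_{F_i}(n+\psi_i(x)).$$
Let $\BB_{i,n}$ be the partition supplied by Lemma \ref{regular}, and put $g_{i,n}:=\E(f_{i,n}|\BB_{i,n})$. We regard $f_{i,n}$ and $g_{i,n}$ as functions from $[R]^N$ to $[0,1]$ that do not depend on $x_i$, and write $\E_x$ for the average over $[R]^N$.

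We first claim that, for every $n$,
\begin{equation}\label{count}
\Bigl|\E_x\prod_{i=1}^Nf_{i,n}(x)-\E_x\prod_{i=1}^Ng_{i,n}(x)\Bigr|\le N\delta.
\end{equation}
Replace the factors one at a time. The $i^{\rm th}$ replacement changes the average by $\E_x(f_{i,n}-g_{i,n})\prod_{l\ne i}\phi_l$, where each $\phi_l$ takes values in $[0,1]$ and does not depend on $x_l$. Fix $x_i$ and write $\phi_l=\int_0^1\one_{\phi_l>\lambda}\,d\lambda$. This expresses $\prod_{l\ne i}\phi_l$ as an average of indicators of cylinder intersections in $X_i$. So the change is at most $\delta$ by \eqref{cut}, and \eqref{count} follows.

Next we show that $g_{i,n}$ is usually close to $\beta$. For $I\in\II\cup\{\emptyset\}$, let $e_{i,n,I}$ be the conditional expectation of $x\mapsto\one_{G_I}(n+\psi_i(x))$ with respect to $\BB_{i,n}$. Each cell is a cylinder intersection, so
$$\E_x(e_{i,n,I}-\tau_I)_+\le2^{N/\delta^2}U_{i,I}(n).$$
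Also $\E_n\E_xe_{i,n,I}=d(G_I)+o(1)$, because the shifts $\psi_i(x)$ are bounded. Using $|z|=2z_+-z$, then Lemma \ref{chernoff}, \eqref{R} and \eqref{dens}, we find
$$\E_n\E_x|e_{i,n,I}-\tau_I|\le2\alpha\eps+\tau_I-d(G_I)+o(1)\le O\bigl(\alpha(\sigma^2+\eps)\bigr).$$
By \eqref{linear},
$$g_{i,n}=\sum_{I\in\II_{i\bmod\ell}}e_{i,n,I}-(J-1)e_{i,n,\emptyset}.$$
By \eqref{tau}, the same combination of the numbers $\tau_I$ equals $\beta+O(\alpha J(\sigma^2+\eps))$. Hence, by \eqref{small} and our choice of $\eta$,
\begin{equation}\label{close}
\E_n\E_x|g_{i,n}(x)-\beta|=O\bigl(\alpha J(\sigma^2+\eps)\bigr)\le\frac\beta{2N}.
\end{equation}

For non-negative numbers $z_1,\dots,z_N$ one has
$$\prod_iz_i\ge\prod_i\min(1,z_i)\ge1-\sum_i|z_i-1|.$$
Apply this with $z_i=g_{i,n}(x)/\beta$ and use \eqref{close}. This gives $\E_n\E_x\prod_ig_{i,n}(x)\ge\beta^N/2$. By \eqref{count} and the choice of $\delta$,
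$$\E_x\E_n\prod_{i=1}^N\one_{F_i}\bigl(n+\psi_0(x)+iu(x)\bigr)\ge\tfrac38\beta^N.$$
Choose $x$ for which the inner average is at least $\frac38\beta^N$. Translating $n$ by the bounded amount $\psi_0(x)$ changes it by $o(1)$, and we obtain \eqref{indep-eq}.\qed

\section{The periodic tuple}\label{periodic}

We now prove Theorem \ref{two}, with the family $\FF$ of Section \ref{independence}. Let $y$ be large, and suppose for contradiction that all gains are at most $2$. Let $u$ be given by Proposition \ref{indep}, and put $\HH:=u\cdot\HH_0\in\FF$.

Define a partial sieve for $\HH$ by taking $\QQ:=\PP$ and
$$s_p:=ju\qquad\text{when }p\in S_I,\ I\in\II_j,\ 0\le j<\ell.$$
We claim that its sifted set contains the set in \eqref{indep-eq}. Let $n$ belong to that set, let $p$ and $j$ be as above, and let $h\in\HH_0$. Then $n+s_p+hu=n+iu$, where $i=h+j$ lies in $[N]$ and $i\not\equiv j\pmod\ell$. Since $n+iu\in F_i$, its prime factors in $\PP$ all come from the class $\II_{i\bmod\ell}$. So $p\nmid n+iu$, as claimed.

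The gain $\Gamma$ of this partial sieve therefore satisfies
$$\Gamma\ge\frac{\beta^{\ell(T+1)}}{4\tau_\emptyset^{(\ell-1)T}}=\frac{\beta^\ell}4\Bigl(\frac{\beta^\ell}{\tau_\emptyset^{\ell-1}}\Bigr)^T.$$
We have $\alpha e^L=e^\gamma(1-\eta)$, and
$$(1+L/\ell)^\ell\ge\exp\Bigl(L-\frac{L^2}{2\ell}\Bigr)\ge e^{L-1/20}.$$
Since $\tau_\emptyset=\alpha(1+O(\kappa))$ and $\ell\kappa$ tends to zero with $\eta$, it follows that
$$\frac{\beta^\ell}{\tau_\emptyset^{\ell-1}}=\alpha(1+L/\ell)^\ell\bigl(1+O(\ell\kappa)\bigr)\ge e^{\gamma-1/20}\bigl(1-O(\ell\kappa)\bigr)\ge e^{1/2}.$$
The last step uses $\gamma=0.577\ldots>11/20$. Finally $\beta\ge\alpha\ge e^{-L}$ and $T\ge3L\ell$, so
$$\Gamma\ge\tfrac14e^{-L\ell+T/2}\ge\tfrac14e^{L\ell/2}>2.$$
This contradiction proves Theorem \ref{two}.\qed

\section{The case of large $k$}\label{large}

We prove Proposition \ref{amplify} by combining translates of a successful tuple. Let $k_0$ be the largest size of a tuple in $\FF$; it is an absolute constant. Given $k$, fix a positive integer $D'$ that is divisible by every prime up to $k$ and exceeds the diameter of every tuple in $\FF$. Fix also an integer $R'\ge4k^2(2/\alpha)^{k+k_0}$.

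For large $y$, Theorem \ref{two} gives a tuple $\HH\in\FF$, of size $k_1\le k_0$ say, and a partial sieve whose sifted set $Z$ satisfies
$$d(Z)\ge2\tau^{k_1},\qquad\text{where }\tau:=\tau(\QQ)\in[\alpha/2,1].$$
Put $r:=\lceil k/k_1\rceil$, so that $k\le rk_1\le k+k_0$. Choose $v_1,\dots,v_r$ independently and uniformly from $D'\cdot[R']$. By Jensen's inequality,
$$\E_{v_1,\dots,v_r}\,d\Bigl(\bigcap_{j=1}^r(Z-v_j)\Bigr)=\E_n\bigl(\E_{v_1}\one_Z(n+v_1)\bigr)^r\ge d(Z)^r-o(1).$$
We have $d(Z)^r\ge(\alpha/2)^{k+k_0}$. So the probability that two of the $v_j$ coincide is at most $k^2/R'\le d(Z)^r/4$. Hence there are distinct $v_1,\dots,v_r$ with
\begin{equation}\label{copies}
d\Bigl(\bigcap_{j=1}^r(Z-v_j)\Bigr)\ge\tfrac12d(Z)^r\ge2^{r-1}\tau^{rk_1}.
\end{equation}

The translates $\HH+v_j$ are disjoint. Let $\HH'$ be any $k$-element subset of their union. Modulo a prime $p\le k$ it occupies only classes occupied by $\HH$, so it is admissible. The same $\QQ$ and $s_p$ form a partial sieve for $\HH'$, whose sifted set contains the intersection in \eqref{copies}. Its gain is at least
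$$2^{r-1}\tau^{rk_1-k}\ge2^{k/k_0-1}(\alpha/2)^{k_0}.$$
With $c:=1/(2k_0)$, this is at least $2e^{ck}$ once $k$ is large. The tuples $\HH'$ that can arise form a finite family $\FF_k$ independent of $y$. This proves Proposition \ref{amplify}, and completes the proof of Theorem \ref{main}.\qed

\section{Additional remarks}\label{remarks}

\begin{enumerate}
\item We expect that the successful tuple in Theorem \ref{two} may be taken to be the periodic one. Suppose that the large prime factors of $n+u,\dots,n+Nu$ are asymptotically independent for fixed $u$, in the spirit of \cite{erdos}. Then \eqref{indep-eq} holds for that $u$, and the computation in Section \ref{periodic} applies to any fixed admissible dilate of $\HH_0$, for all large $y$. The other tuples in $\FF$ are there to remove this hypothesis.

\item Hall \cite{hall} proved that for any set $\QQ$ of primes up to $y$, at most $(1+o(1))\tau(\QQ)y$ integers up to $y$ have no prime factor in $\QQ$. In our language, a sieve for $\HH=\{0\}$ with a single centre at the origin has gain at most $1+o(1)$. Lemma \ref{density} supplies many different sets $\QQ$ that nearly attain this bound, and the periodic tuple allows them to be used simultaneously.

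\item For this to be possible, several translates of $\HH$ must overlap almost completely while omitting different points. The translates of $\{0\}$ are disjoint, and two translates of $\{0,2\}$ share at most one point. So a different idea is needed to decide whether $H_m\sim p_m$ on the prime tuples conjecture, or to settle the corresponding question for twin primes.

\item We have not optimized any constants. It would be interesting to find the least $k$ for which some fixed $k$-tuple exceeds the Hardy--Littlewood count by a constant factor, and to decide whether the largest possible factor grows faster than exponentially in $k$.
\end{enumerate}

\end{document}
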